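# Power-Imbalance Allocation Control of Power Systems: Domain of Attraction and an Exact Criterion for Global Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power-Imbalance Allocation Control (PIAC) is known to be locally asymptotically stable at a secure operating point, with a domain of attraction of undetermined size. We give an explicit domain of exponential attraction. For networks without passive loads we then prove a necessary and sufficient condition for PIAC to restore the nominal frequency from every initial state under every load fluctuation of finite energy. The condition does not involve the control gain. Without inertia it reads $\kappa<1$, where $\kappa$ is a geometric index of the loaded network, and with inertia an explicit strengthening of this inequality suffices. Finally, every secure loading of a network can be globally stabilized by a choice of droop coefficients if and only if the network is radial.

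## 1. Introduction

Secondary frequency control must bring a power system back to its nominal frequency and share the required power among the controllers at the lowest cost. The PIAC law of Xi, Dubbeldam, Lin and van Schuppen [1] does this with a total control input that approaches the power imbalance exponentially. Their stability theorem [1, Theorem 2] says that the secure equilibrium attracts some neighborhood of itself. It gives neither the size of this neighborhood nor a rate, and it does not cover large disturbances.

One would like the existence of a secure operating point to imply global stability. This paper determines how much of that statement is true.

1. In the setting of [1], we give an explicit domain of attraction with exponential convergence (Theorem 1).
2. Without passive loads, we give a necessary and sufficient condition for global stability, valid for every topology, inertia, strictly convex cost and gain. Under this condition every undisturbed trajectory converges to an equilibrium with nominal frequency and optimal dispatch (Theorem 2).
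3. On a radial network, every secure loading satisfies the condition for suitable droop coefficients. Every meshed network has an open set of secure loadings that violate it for all inertias and droop coefficients (Theorem 3).

Section 2 describes the model. Section 3 states the problems and reviews earlier work. Section 4 reduces the closed-loop system, and Section 5 analyzes its stability. Section 6 gives two examples, and Section 7 concludes.

## 2. The model

We use the lossless model of [1]. The network is a connected simple graph $(\mathcal V,\mathcal E)$ with $n\ge2$ nodes. It is *radial* if it is a tree and *meshed* otherwise. Each line $e$ has an effective susceptance $B_e>0$, an oriented incidence vector $a_e\in\mathbb R^n$ and an angle difference $\delta_e=a_e^T\theta$. Put
$$U(\theta)=\sum_e B_e(1-\cos\delta_e),\qquad L=\sum_eB_ea_ea_e^T .$$

The nodes are synchronous machines $\mathcal V_M$, frequency dependent devices $\mathcal V_F$ and passive loads $\mathcal V_P$. The dynamics are
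$$
\begin{aligned}
\dot\theta_i=\omega_i,\qquad M_i\dot\omega_i+D_i\omega_i&=P_i+d_i(t)+u_i-\partial_iU(\theta),&&i\in\mathcal V_M\cup\mathcal V_F,\\
0&=P_i-\partial_iU(\theta),&&i\in\mathcal V_P .
\end{aligned}\tag{1}
$$
Here $D_i>0$, and $M_i>0$ on $\mathcal V_M$, while $M_i=0$ on $\mathcal V_F$. We write $M,D$ for the diagonal matrices and $\omega_M$ for the vector of the $n_M$ machine frequencies. The injections $P_i$ are constant, with sum $P_s$. The input $u_i$ vanishes outside a nonempty set $\mathcal V_K\subseteq\mathcal V_M\cup\mathcal V_F$. The load fluctuation $d$ is zero in [1].

## 3. Secondary frequency control of power systems

### 3.1 Problem formulation

**Assumption 1.** The coordinator communicates with the nodes without delay. Each cost function $J_i$, $i\in\mathcal V_K$, is $C^2$ with $J_i''>0$, and $J_i'$ maps onto $\mathbb R$.

Surjectivity serves only to define the control law at every state. Let $u^*$ minimize $\sum J_i(u_i)$ subject to $P_s+\sum u_i=0$. Define the *loading* $p$ and the potential $W$ by
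$$p=P+u^*,\qquad W(\theta)=U(\theta)-p^T\theta .$$
Then $\mathbf 1^Tp=0$, and every vector with zero sum is the loading of some $P$.

A *power flow solution* is a zero of $\nabla W$ on $\mathbb T^{n-1}=\mathbb R^n/(2\pi\mathbb Z^n+\mathbb R\mathbf 1)$. It is *nondegenerate* if the kernel of $\nabla^2W$ there is $\mathbb R\mathbf 1$. The loading is *secure* if $\nabla W(\theta^*)=0$ for some $\theta^*$ with $|\delta_e^*|<\pi/2$ on all lines. This is Assumption 4 of [1].

**Definition 1.** The closed-loop system is *globally $L^2$-stable* if $\omega\in L^2(0,\infty)$ for every initial state and every $d\in L^2(0,\infty)$.

**Problem 1.** For a secure loading, find an explicit domain of attraction.

**Problem 2.** Decide when PIAC is globally $L^2$-stable, and whether this can be achieved for every secure loading.

### 3.2 A brief review of stability results

*Local results.* The stability theorem for multi-level PIAC [2] is local, like that of [1]. So is the exponential stability of distributed averaging integral control [3]. Decentralized integral control converges globally but does not achieve economic dispatch [4]. Domains of attraction of the uncontrolled swing equations are estimated in [5,6]. Theorem 1 adapts this classical energy method to PIAC.

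*Global results.* Sufficient conditions for pendulum-like systems go back to Bakaev, Guzh and Leonov; see [7]. The ratio $\nu_e$ in Theorem 3 comes from that theory. The closest results for networks are the sufficient conditions for almost global synchronization of radial systems in [8,9]. Lorenzetti and Weiss [10] note that it is unclear when the network-reduced model has an almost global attractor. Theorem 2 supplies such a condition for lossless networks, including meshed ones.

*Topological methods.* On the torus, $dW$ is a closed 1-form. Farber [11] showed that a closed 1-form with few zeros forces homoclinic cycles. The role of cycles in the robustness of multistable systems appears in [12], and Morse theory was applied to power flow solutions in [13]. Lemma 4 combines these ideas. To our knowledge, the criterion of Theorem 2 and the dichotomy of Theorem 3 are new.

## 4. The closed-loop system of PIAC

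For a gain $k>0$, the PIAC law [1] is
$$\dot\eta=\sum_iD_i\omega_i,\qquad u_s=-k\Big(\eta+\sum_iM_i\omega_i\Big),\qquad u_i=(J_i')^{-1}(\lambda),\qquad\sum_{i\in\mathcal V_K}u_i=u_s .\tag{2}$$
Put $\sigma=P_s+u_s$ and $w=u-u^*$. We use $z=(\theta,\omega_M,\sigma)$ as the state, and we identify equilibria that differ by a common rotation of the angles.

**Lemma 1.** The vector $w$ is a globally Lipschitz $C^1$ function of $\sigma$, with $\sum_i|w_i|=|\sigma|$. The closed-loop system is
$$M\ddot\theta+D\dot\theta+\nabla W(\theta)=w+d,\qquad\dot\sigma=-k(\sigma+\mathbf 1^Td),\tag{3}$$
where $M_i=D_i=w_i=d_i=0$ on $\mathcal V_P$.

*Proof.* Summing (1) and differentiating $u_s$ gives the equation for $\sigma$, as in [1, Theorem 1]. Each $u_i$, $i\in\mathcal V_K$, is an increasing $C^1$ function of $u_s$, and these functions sum to $u_s$. So their derivatives lie in $(0,1]$, and the $w_i$ have a common sign. $\square$

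If $d=0$, then $u_s$ moves monotonically to $-P_s$. In that case surjectivity in Assumption 1 can be dropped, provided that $u^*$ exists and (2) is solvable at $t=0$.

We also record the spectrum of (3). Let $\mathcal V_P=\emptyset$, and let $H=\nabla^2W$ at an equilibrium. The eigenvalues of the linearization are $-k$ and the roots of $\det(s^2M+sD+H)=0$. Each root satisfies
$$s^2v^*Mv+s\,v^*Dv+v^*Hv=0\quad\text{for some }v\neq0.\tag{4}$$
Hence no nonzero root is imaginary, and if $H\succeq0$, every nonzero root has negative real part. If $\ker H=\mathbb R\mathbf 1$, the root $0$ is simple because $\mathbf 1^TD\mathbf 1>0$, and it corresponds to the common rotation.

## 5. Stability analysis of PIAC

Assumption 1 is in force throughout. The letters $c',C$ denote positive constants that may change from line to line.

### 5.1 Domain of attraction

Let $p$ be secure, and put $z^*=(\theta^*,0,0)$ and $b_e=B_e\big(\cos\delta_e^*-(\tfrac\pi2-|\delta_e^*|)\sin|\delta_e^*|\big)>0$. Define
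$$(I_e,c_e)=\begin{cases}\big((-\frac\pi2,\frac\pi2),\ b_e\big)&\text{if $e$ has a passive end},\\[2pt] \big((-\pi-\delta_e^*,\pi-\delta_e^*),\ 2b_e\big)&\text{otherwise.}\end{cases}$$
Let $\Omega=\{\theta:\delta_e\in I_e\text{ for all }e\}$, $c=\min_ec_e$, $D_K=\min_{i\in\mathcal V_K}D_i$, and
$$V(z)=\tfrac12\omega^TM\omega+W(\theta)-W(\theta^*)+\frac{\sigma^2}{8kD_K}.$$

**Theorem 1.** Let $p$ be secure and $d=0$. Then $z^*$ is the only equilibrium with $\theta\in\Omega$, and it is exponentially stable. Every initial state that satisfies the algebraic equations, $\theta\in\Omega$ and $V<c$ gives a solution on $[0,\infty)$ that converges to $z^*$ exponentially.

*Proof.* We have $W(\theta)-W(\theta^*)=\sum_eB_e\phi_e(\delta_e)$, where
$$\phi_e(\delta)=\cos\delta_e^*-\cos\delta-(\delta-\delta_e^*)\sin\delta_e^* .$$
On $I_e$, the derivative $\phi_e'=\sin\delta-\sin\delta_e^*$ has the sign of $\delta-\delta_e^*$. So $\phi_e\ge0$ there, and $(\theta-\theta^*)^T\nabla W>0$ on $\Omega$ unless $\theta=\theta^*$ modulo rotation. This proves uniqueness.

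The smaller of the two endpoint values of $B_e\phi_e$ is $c_e$. Hence, for $c_1<c$, the set $\{\theta\in\Omega,\ V\le c_1\}$ is compact modulo rotation. On $\Omega$, the passive block of $\nabla^2W$ is a grounded Laplacian with positive weights. It is positive definite, so the algebraic equations are regular. By Lemma 1,
$$\dot V=\sum_i(\omega_iw_i-D_i\omega_i^2)-\frac{\sigma^2}{4D_K}\le\sum_{i\in\mathcal V_K}\frac{w_i^2}{4D_i}-\frac{\sigma^2}{4D_K}\le0 .$$
The solution therefore exists for all time and stays in such a compact set. On its limit set, $\sigma=0$ and $V$ is constant. Thus $\omega=0$ and $\nabla W=0$ there, and the limit is $z^*$.

Eliminating the passive angles replaces $H$ by a Schur complement, which is positive semidefinite with kernel $\mathbb R\mathbf 1$. By (4), $z^*$ is exponentially stable. $\square$

### 5.2 Global stability

For the rest of Section 5, let $\mathcal V_P=\emptyset$. Example 2 explains this restriction. Put
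$$\langle x,y\rangle=x^TDy,\qquad|x|=\langle x,x\rangle^{1/2},\qquad\tau=D^{-1}M,\qquad g=D^{-1}\nabla W,$$
and let $\|\cdot\|$ be the corresponding $L^2$ norm in time.

A *motion* is a curve $\gamma$ in $\mathbb R^n$ that is locally $H^1$, with machine components locally $H^2$. Its *state* is $(\gamma,\dot\gamma_M)\in\mathbb T^n\times\mathbb R^{n_M}$, and its *forcing* is
$$f=\tau\ddot\gamma+\dot\gamma+g(\gamma).\tag{5}$$
A solution of (3) is a motion with $f=D^{-1}(w+d)$. A motion is *periodic* if $\gamma(t+T)-\gamma(t)$ is a constant vector in $2\pi\mathbb Z^n$ for some $T>0$.

**Definition 2.** The *stability margin* is
$$\varrho=\inf\frac{\|f\|^2}{\|\dot\gamma\|^2},$$
where the infimum is over nonconstant periodic motions and the norms are taken over one period. The *loading index* $\kappa$ is the least nonnegative number such that
$$W(\gamma(0))-W(\gamma(T))\le\kappa\,\ell(\gamma),\qquad\ell(\gamma)=\int_0^T|g(\gamma)|\,|\dot\gamma|\,dt,\tag{6}$$
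for every *loop*, that is, every absolutely continuous curve with $\gamma(T)-\gamma(0)\in2\pi\mathbb Z^n$. Finally, put
$$\mu=\lambda_{\max}(D^{-1}L)\max_i\frac{M_i}{D_i},\qquad\beta=\sqrt{1+\min(\mu,\mu^2)} .$$

The left side of (6) equals $-\int\langle g,\dot\gamma\rangle$, so $\kappa\le1$. The index $\kappa$ depends only on $B$, $p$ and the ratios of the $D_i$. Since $-L\preceq\nabla^2W\preceq L$, the Jacobian $g'$ satisfies $|\tau g'(\theta)x|\le\mu|x|$.

**Theorem 2.** Let $k>0$ be arbitrary.

(a) PIAC is globally $L^2$-stable if and only if $\varrho>0$. If $\varrho=0$, there are an initial state and a fluctuation $d$, with $\mathbf 1^Td=0$ and arbitrarily small $L^2$ norm, for which the angle differences are unbounded.

(b) Let $\varrho>0$. For every initial state and every $d\in L^2$, we have $\omega_M\to0$, $\nabla W(\theta)\to0$ and $u\to u^*$. If $d=0$, every trajectory converges to an equilibrium, and for almost every initial state $\nabla^2W\succeq0$ at the limit.

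(c) If $M=0$, then $\varrho=1-\kappa^2$. For arbitrary $M$,
$$\kappa\beta<1\quad\Longrightarrow\quad\varrho\ge\Big(\frac{1-\kappa\beta}{1+\kappa\beta}\Big)^2>0 .\tag{7}$$

Multiplying $D$ by $s$ leaves $\kappa$ unchanged and divides $\mu$ by $s^2$. So whenever $\kappa<1$, a uniform increase of the droop coefficients makes PIAC globally $L^2$-stable.

The proof needs two lemmas.

**Lemma 2.** For each $t_0>0$ there is a constant $C$ with the following property. Let $\gamma$ be a motion of duration at least $t_0$, and let $x$ be a state within distance $r$ of its initial state. Then some motion starts at $x$, has the same final state as $\gamma$, and has velocity and forcing within $Cr$ of those of $\gamma$ in $L^2$.

*Proof.* On $[0,t_0]$, add a cubic polynomial that corrects the initial state and has a double zero at $t_0$. Its coefficients are $O(r)$, and $g$ is Lipschitz. $\square$

**Lemma 3.** (a) If $\varrho>0$, every motion on $[0,T]$ satisfies
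$$\|\dot\gamma\|^2\le C\big(1+|\dot\gamma_M(0)|^2+\|f\|^2\big),$$
with $C$ independent of $T$ and $\gamma$.

(b) If a motion on a half-line has $\dot\gamma,f\in L^2$, then $\dot\gamma_M\to0$ and $g(\gamma)\to0$ at infinity.

*Proof.* (a) The machine rows of (5) are stable linear equations driven by $f-g$, and $g$ is bounded. Hence $|\dot\gamma_M(T)|\le C(1+|\dot\gamma_M(0)|+\|f\|)$. On $[T,T+1]$, join the final state by cubic polynomials to the nearest $2\pi\mathbb Z^n$-translate of the initial state. The forcing on this interval obeys a bound of the same form. The result extends to a periodic motion, to which we apply the definition of $\varrho$.

(b) The derivative of $\dot\gamma_M$ lies in $L^2+L^\infty$. So $\dot\gamma_M$ is uniformly continuous and square integrable, and it tends to zero. The oscillation of $g(\gamma)$ on $[t,t+1]$ also tends to zero. Integrating (5) over this interval gives $g(\gamma(t))\to0$. $\square$

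*Proof of Theorem 2.* Solutions of (3) exist for all time, because the vector field is globally Lipschitz. On periodic functions we use the filter $\mathcal G=(I+\tau\,d/dt)^{-1}$. In each component it is the identity or a convolution with a probability density, so it increases neither the $L^2$ norm nor the supremum. Every periodic motion satisfies
$$\dot\gamma=\mathcal Gf-\mathcal Gg(\gamma).\tag{8}$$

**(a) Sufficiency.** If $d\in L^2$, then $\sigma,w\in L^2$ by Lemma 1. Lemma 3(a) gives $\omega\in L^2$.

**(a) Necessity.** Let $\varrho=0$. We first construct nearly closed arcs that need little forcing.

Put $c_0=(\sum_iD_i\max g_i^2)^{1/2}$. For a periodic motion, let $F=\{t:|\dot\gamma|>2c_0\}$. By (8), $|\dot\gamma|\le2|\mathcal Gf|$ on $F$. Hence, over one period,
$$\int\big(|f|^2+1_F|\dot\gamma|^2\big)\le5\|f\|^2 .\tag{9}$$

Fix $r\in(0,\frac12)$, and let $K$ be the compact set of states with $|\dot\gamma_M|\le2c_0$. Choose $N$ such that among any $N+1$ points of $K$, two are within distance $r$. Then choose a periodic motion with $5(2N+1)\|f\|^2<r^2\|\dot\gamma\|^2$.

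Cut $[0,\infty)$ into consecutive intervals, each with $\int|\dot\gamma|^2=1$, and group them into blocks of $2N+1$. By (9) and averaging, some block has $\int(|f|^2+1_F|\dot\gamma|^2)<r^2$. Every interval of this block contains a time outside $F$, at which the state is in $K$. Pick one such time in each of the $N+1$ odd-numbered intervals. Two of the chosen states are within distance $r$, and the arc between them has
$$\|f\|<r,\qquad\|\dot\gamma\|\ge1 .$$
Its duration $t$ satisfies $1\le r^2+4c_0^2t$, so $t\ge t_0:=1/(8c_0^2)$.

Now let $r\to0$ and use the compactness of $K$. We obtain arcs $\gamma_j$ with forcing of norm at most $2^{-j}$, whose end states are all within $2^{-j}$ of one fixed state. Join the arcs with $j\ge j_0$ by Lemma 2. This gives a motion $\gamma$ on $[0,\infty)$ with $\|f\|\le C2^{-j_0}$ and $\|\dot\gamma\|=\infty$.

It remains to realize this motion in the closed loop. Let $\psi$ solve
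$$(\mathbf 1^TM\mathbf 1)\ddot\psi+(\mathbf 1^TD\mathbf 1)\dot\psi=\mathbf 1^TDf$$
with zero initial data. Put $\theta=\gamma-\psi\mathbf 1$ and $d=Df-(\ddot\psi M+\dot\psi D)\mathbf 1$. Then $\mathbf 1^Td=0$, $\|d\|\le C\|f\|$ and $\dot\psi\in L^2$. So $\theta$ solves (3) with $\sigma\equiv0$, and $\omega\notin L^2$. Moreover,
$$\frac d{dt}\Big(\tfrac12\langle\tau\omega,\omega\rangle+W\Big)\le-\tfrac12|\omega|^2+\tfrac12|D^{-1}d|^2 .$$
Thus $W\to-\infty$ and $p^T\theta\to\infty$. Since $\mathbf 1^Tp=0$, the angle differences are unbounded.

**(b)** The first statement follows from (a), Lemma 3(b) and $\sigma,\dot\sigma\in L^2$.

Let $d=0$. Then $|f|\le Ce^{-kt}$, and $Y:=|\omega|+|g|+e^{-kt}$ tends to zero. Following the method of [14], consider
$$E=\tfrac12\langle\tau\omega,\omega\rangle+W(\theta)+\varepsilon\langle\tau\omega,g\rangle+C_1e^{-2kt}.$$
For small $\varepsilon>0$ and large $C_1$,
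$$\dot E=-|\omega|^2+\langle\omega,f\rangle+\varepsilon\langle f-\omega-g,g\rangle+\varepsilon\langle\omega,\tau g'\omega\rangle-2kC_1e^{-2kt}\le-c'Y^2 .$$

We do not yet know that $\theta$ is bounded, so we argue on the torus. By Theorem A.1, the zeros of $g$ in $\mathbb T^n$ are covered by finitely many open balls, centered at zeros, such that on all their lifts
$$|W(\theta)-W(\text{center})|\le C|g(\theta)|^\alpha$$
with a common $\alpha\in(1,2]$. For large $t$, the point $\theta(t)$ lies in a lifted ball.

If $\theta(t)$ lies in two lifted balls, the values of $W$ at their centers differ by at most $2C|g(\theta(t))|^\alpha$. By periodicity, intersecting lifted balls produce only finitely many such differences. So for large $t$ the difference is zero. The value at the center is then locally constant in $t$, and hence equals a constant $W_\infty$.

It follows that $0<E-W_\infty\le CY^\alpha$ for large $t$. Therefore
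$$-\frac d{dt}(E-W_\infty)^{1-1/\alpha}\ge c'Y .$$
So $\omega\in L^1$, and the trajectory converges to an equilibrium.

Suppose that $H$ has a negative eigenvalue at an equilibrium. The least eigenvalue of $s^2M+sD+H$ is negative at $s=0$ and positive for large $s$. So the linearization has a positive eigenvalue, and Theorem A.2 completes the proof of (b).

**(c)** Take a nonconstant periodic motion, and put $a=\|\dot\gamma\|$, $b=\|g(\gamma)\|$ and $\varphi=\|f\|$. By (6) and the Cauchy–Schwarz inequality,
$$-\int\langle g,\dot\gamma\rangle\le\kappa ab.\tag{10}$$

If $M=0$, then $\varphi^2\ge a^2+b^2-2\kappa ab\ge(1-\kappa^2)a^2$. Thus $\varrho\ge1-\kappa^2$.

For the reverse inequality, let $0<\kappa'<\kappa$. Take a loop that violates (6) with $\kappa'$ in place of $\kappa$, and let $\Lambda$ be its length. Traverse it with speed $(|g|+\varepsilon)/\kappa'$. Then
$$a^2=(\ell+\varepsilon\Lambda)/\kappa',\qquad b^2\le\kappa'\ell,\qquad\varphi^2\le a^2+b^2-2\kappa'\ell\le a^2-\kappa'\ell .$$
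Letting $\varepsilon\to0$ and $\kappa'\to\kappa$ gives $\varrho\le1-\kappa^2$. If $\kappa=0$, traversing any nonconstant loop at high speed gives $\varrho\le1$.

For general $M$, put $v=-\mathcal Gg(\gamma)$ and $y=\tau\dot v$, so that $v+y=-g(\gamma)$. Periodicity gives $\int\langle v,y\rangle=0$, and (8) gives $\|v\|\le a+\varphi$. We bound $y$ in two ways:
$$\|y\|=\|\mathcal G\tau g'\dot\gamma\|\le\mu a,\qquad\|y\|^2=-\int\langle\tau\dot v,g\rangle=\int\langle v,\tau g'\dot\gamma\rangle\le\mu a\|v\| .$$
Hence $b^2=\|v\|^2+\|y\|^2\le\beta^2(a+\varphi)^2$. Pairing (5) with $\dot\gamma$ and using (10) gives $a^2\le a\varphi+\kappa ab$. So $a\le\varphi+\kappa\beta(a+\varphi)$, which yields (7). $\square$

### 5.3 Radial and meshed networks

For a radial network with incidence matrix $A=(a_e)$, put $Q=A^TD^{-1}A$. Let $S=\operatorname{diag}(Q_{ee}^{1/2})$, and let $\chi$ be the condition number of $S^{-1}QS^{-1}$.

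**Theorem 3.**

(a) Let the network be radial and $p$ secure. Then
$$\kappa\le\sqrt\chi\,\max_e\nu_e,\qquad\nu_e=\frac{\pi\,|\sin\delta_e^*|}{2(\cos\delta_e^*+\delta_e^*\sin\delta_e^*)}<1 .\tag{11}$$
For every $M$ there is a $D$ with $\varrho>0$. Whenever $\varrho>0$ and $d=0$, the equilibrium $z^*$ is almost globally asymptotically stable on the torus, for every $k>0$.

(b) Let the network be meshed, with arbitrary positive susceptances. There is a nonempty open set of secure loadings for which $\varrho=0$ for all $M$ and $D$.

(c) For every graph and almost every $B$, we have $\kappa=O(|p|)$ as $p\to0$. So for each $M$ and $D$, PIAC is globally $L^2$-stable at all sufficiently small loadings.

Part (b) rests on the next two lemmas.

**Lemma 4.** If $\varrho>0$ and all power flow solutions are nondegenerate, then there are at least $2^{n-1}$ of them.

*Proof.* Consider the flow of (5) with $f=0$ on $\mathbb T^{n-1}\times\mathbb R^{n_M}$. Its equilibria are finite in number, and they are hyperbolic by (4). For $R>\max_{i,\theta}|g_i|$, the flow maps the compact set $\mathcal N=\{|\omega_i|\le R,\ i\in\mathcal V_M\}$ into its interior. This set has the homotopy type of $\mathbb T^{n-1}$.

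By Lemma 3(a), every full orbit in $\mathcal N$ has $\int_{\mathbb R}|\omega|^2<\infty$. By Lemma 3(b), it converges to an equilibrium in both time directions.

Suppose that some nonconstant orbits form a cycle. Follow the cycle repeatedly, cutting the orbits ever closer to the equilibria. Join the pieces by Lemma 2, after constant rotations, so that the total forcing is in $L^2$. Each lap adds at least a fixed positive amount to $\|\dot\gamma\|^2$, which contradicts Lemma 3(a).

So there is no cycle, and Theorem A.3 applies. The Betti numbers of $\mathbb T^{n-1}$ sum to $2^{n-1}$. $\square$

**Lemma 5.** Every meshed network has a nonempty open set of secure loadings with at most $2^{n-2}$ power flow solutions, all nondegenerate.

*Proof.* Given $h\in\{0,1\}^n$, call a line *flat* if $h$ agrees at its two ends and *steep* otherwise. Orient the steep lines so that $a_e^Th=1$. We choose $h$ as follows, starting from a proper two-coloring of a spanning tree.

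- *Case I: some line is flat.* Keep $h$. The steep lines connect all nodes.
- *Case II: no line is flat.* Choose a tree line that lies on a cycle of the network. Deleting it from the tree splits the nodes into $X$ and $X^c$. Exchange the colors on $X$. The flat lines are now exactly the lines between $X$ and $X^c$, and there are at least two of them. The steep lines connect $X$, and they connect $X^c$.

Let $r$ be the rank of the flat vectors $a_e$. Then $r\ge1$ in Case I and $r\ge2$ in Case II. The space
$$\mathcal S=\{\xi\perp\mathbf 1:\ a_e^T\xi=0\text{ on flat lines}\}$$
has dimension $n-1-r$, and it contains the projection of $h$ onto $\mathbf 1^\perp$. With $\Pi$ the orthogonal projection onto $\mathcal S$, define
$$\mathcal Q:\mathcal S\to\mathcal S,\qquad\mathcal Q(\xi)=\sum_{\rm steep}B_e(a_e^T\xi)^2\,\Pi a_e .$$

The points $y\in\mathcal S$ with $a_e^Ty>0$ on all steep lines form a nonempty open set, on which the derivative of $\mathcal Q$ is positive definite. By Sard's theorem we can choose such a $y$ for which $\mathcal Q(y)$ is a regular value. By Bézout's theorem, the equation $\mathcal Q(\xi)=\mathcal Q(y)$ then has at most $2^{n-1-r}$ solutions, all nonsingular.

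For small $\varepsilon>0$, the loading
$$p^\varepsilon=\nabla U\big(\tfrac\pi2h-\varepsilon y\big)=\sum_{\rm steep}B_e\cos(\varepsilon a_e^Ty)\,a_e$$
is secure. Let $\theta$ be any solution of $\nabla U(\theta)=p^\varepsilon$. Multiplying by $h^T$ gives
$$\sum_{\rm steep}B_e(1-\sin\delta_e)=O(\varepsilon^2).$$
So $\delta_e=\frac\pi2+O(\varepsilon)$ modulo $2\pi$ on all steep lines.

In Case I this gives $\theta=\frac\pi2h+O(\varepsilon)$ in $\mathbb T^{n-1}$. In Case II it gives $\theta=\frac\pi2h+s\mathbf 1_X+O(\varepsilon)$ for some $s$. Summing the equations over $X$ then shows that $\sin s=O(\varepsilon)$.

Thus $\theta=\theta^\circ+\varepsilon\xi$, where $\xi\perp\mathbf 1$ is uniformly bounded. Here $\theta^\circ=\frac\pi2h$ or, in Case II only, $\theta^\circ=\frac\pi2h+\pi\mathbf 1_X$. The power flow equations become
$$\sum_{\rm steep}B_e\big[\cos(\varepsilon a_e^T\xi)-\cos(\varepsilon a_e^Ty)\big]a_e\ \pm\sum_{\rm flat}B_e\sin(\varepsilon a_e^T\xi)\,a_e=0,$$
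where the sign depends on $\theta^\circ$.

Divide the component in $\mathcal S$ by $-\varepsilon^2/2$, and the component orthogonal to $\mathcal S$ by $\pm\varepsilon$. The rescaled system is analytic in $(\xi,\varepsilon)$ and extends to $\varepsilon=0$, where it reads
$$\sum_{\rm steep}B_e\big[(a_e^T\xi)^2-(a_e^Ty)^2\big]\Pi a_e=0,\qquad\sum_{\rm flat}B_e(a_e^T\xi)\,a_e=0 .$$
The second equation says that $\xi\in\mathcal S$. The first then says that $\mathcal Q(\xi)=\mathcal Q(y)$. At each solution the Jacobian is block triangular and invertible.

By compactness and the implicit function theorem, for small $\varepsilon>0$ there are at most $2^{n-1-r}$ power flow solutions near each $\theta^\circ$, all nondegenerate. The total is at most $2^{n-2}$ in both cases. The count, nondegeneracy and security all persist under small changes of $p^\varepsilon$. $\square$

*Proof of Theorem 3.* **(a)** Put $q_e=B_e\sin\delta_e^*$ and $\Gamma_e=B_e\sin\delta_e-q_e$. Then $p=Aq$ and $\nabla W=A\Gamma$. Along any curve, $|g|^2=\Gamma^TQ\Gamma$ and $|\dot\gamma|^2\ge\dot\delta^TQ^{-1}\dot\delta$. With $|\cdot|_2$ the Euclidean norm,
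$$|g|\,|\dot\gamma|\ge\chi^{-1/2}|S\Gamma|_2\,|S^{-1}\dot\delta|_2\ge\chi^{-1/2}\sum_e|\Gamma_e|\,|\dot\delta_e| .$$
Suppose that $\delta_e$ changes by $2\pi j_e$ along a loop. The left side of (6) is $2\pi\sum_eq_ej_e$, while
$$\int|\Gamma_e|\,|\dot\delta_e|\,dt\ge|j_e|\int_0^{2\pi}|B_e\sin s-q_e|\,ds=4B_e|j_e|\,(\cos\delta_e^*+\delta_e^*\sin\delta_e^*).$$
This proves the bound on $\kappa$. Since $B_e\sin s-q_e$ changes sign, the integral of its modulus exceeds $2\pi|q_e|$. So $\nu_e<1$.

Root the tree and take $D_i=s\,\varepsilon^{\operatorname{depth}(i)}$. If lines $e\ne e'$ meet at node $i$, then $|Q_{ee'}|=1/D_i$, and at least one of them leads to a child of $i$. So $Q_{ee}Q_{e'e'}\ge1/(\varepsilon D_i^2)$. The off-diagonal entries of $S^{-1}QS^{-1}$ are therefore at most $\sqrt\varepsilon$ in modulus, and $\chi\to1$ as $\varepsilon\to0$. Choose $\varepsilon$ so that $\kappa<1$, and then $s$ so large that $\kappa\beta<1$. By (7), $\varrho>0$.

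The power flow solutions of a tree satisfy $\sin\delta_e=\sin\delta_e^*$ on every line. The Hessian $A\operatorname{diag}(B_e\cos\delta_e)A^T$ is positive semidefinite only at $\theta^*$. Almost global asymptotic stability now follows from Theorems 1 and 2(b).

**(b)** Combine Lemmas 4 and 5.

**(c)** We first show that for almost every $B$, the equation $\nabla U=0$ has finitely many solutions on $\mathbb T^{n-1}$. Related counts are given in [13,15], and exceptional $B$ do exist [16].

Consider the semialgebraic set of pairs $(\theta,B)$ with $\sum_eB_e\sin\delta_e\,a_e=0$. Split it according to $Z=\{e:\sin\delta_e=0\}$, and let $\operatorname{rk}$ denote the rank of a set of incidence vectors. For given $Z$, the angles range over a set of dimension at most $n-1-\operatorname{rk}Z$. For given angles, $B$ ranges over a set of dimension at most $|\mathcal E|-\operatorname{rk}(\mathcal E\setminus Z)$. The two ranks sum to at least $n-1$, so the whole set has dimension at most $|\mathcal E|$. Hence the $B$ with an infinite fiber form a set of dimension less than $|\mathcal E|$ [17].

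Now fix a spanning tree $\mathcal T$ and write $p=\sum_{e\in\mathcal T}q_ea_e$. For $e=(i,j)$, put $m_e(s)=\min\{|g(\theta)|:\delta_e=s\}$ and $Q_{ee}=1/D_i+1/D_j$. Then $|\dot\delta_e|\le Q_{ee}^{1/2}|\dot\gamma|$. So a loop along which $\delta_e$ changes by $2\pi j_e$ has $\ell\ge Q_{ee}^{-1/2}|j_e|\int_0^{2\pi}m_e$. Therefore
$$\kappa\le\sum_{e\in\mathcal T}\frac{2\pi|q_e|\,Q_{ee}^{1/2}}{\int_0^{2\pi}m_e(s)\,ds}\tag{12}$$
whenever the denominators are positive. At $p=0$, each $m_e$ has finitely many zeros in a period, and the denominators are continuous in $p$. So $\kappa=O(|p|)$, and (7) applies. $\square$

**Remark 1.** In the multi-area version of PIAC [1, Section 4.2], the mismatch of area $r$ satisfies $\dot\sigma_r=-k_r(\sigma_r+\sum_{i\in A_r}d_i)$. Let $u^*$ be the area-wise optimal dispatch, with scheduled exports that sum to zero. Theorem 1 then holds with one term in $V$ for each area. The sufficiency in Theorem 2(a) and all of Theorem 2(b) hold with the same proofs. Necessity is proved only for a single area.

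## 6. Examples

**Example 1 (the role of inertia).** Take two machines with equal parameters $M,D$, one line of susceptance $B$, and $p=(q,-q)$ with $0<q<B$. The loading is secure, $\mu=2MB/D^2$, and $0<\kappa\le\pi q/(2B)$ by (11). For $\sigma=0$ and $d=0$,
$$M\ddot\delta+D\dot\delta=2(q-B\sin\delta).$$
The function $E_0=\frac12M\dot\delta^2+2B(1-\cos\delta)$ has derivative $\dot\delta(2q-D\dot\delta)$.

Suppose that $\kappa\sqrt\mu>\pi$. Then $2q>D\sqrt{8B/M}$. For small $\varepsilon>0$, the set $\{E_0\ge4B+\varepsilon,\ \dot\delta>0\}$ is therefore forward invariant. On it $\dot\delta\ge\sqrt{2\varepsilon/M}$, so the frequency is never restored.

Thus security alone does not give global convergence, even without load fluctuations. Moreover, the condition $\kappa\beta<1$, which is exact at $\mu=0$, is sharp up to a factor $\pi$ as $\mu\to\infty$.

**Example 2 (passive loads).** Join a passive node with $P_3\ne0$ to two machines by lines of equal susceptance $B$. The algebraic equation implies
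$$|P_3|\le2B\big|\cos\tfrac12(\theta_1-\theta_2)\big| .$$
A large initial frequency difference drives $\theta_1-\theta_2$ toward $\pi$, where this inequality fails. So the solution ceases to exist in finite time. The restriction $\mathcal V_P=\emptyset$ in the global results therefore cannot be removed in general.

## 7. Conclusion

The local stability theorem of [1] extends to an explicit domain of exponential attraction. Without passive loads, it extends further to an exact criterion for global stability that is independent of the gain. Every secure loading can be globally stabilized by a choice of droop coefficients exactly when the network is radial.

Two questions remain. With inertia, the exact criterion is variational, and the explicit condition (7) is only sufficient. Also, Theorem 3(b) concerns stability under load fluctuations. It does not decide whether almost every undisturbed trajectory converges at those loadings.

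## Appendix A. Preliminaries on dynamical systems

**Theorem A.1** (Łojasiewicz inequality; see [14]). Let $W$ be real analytic with $\nabla W(x^\circ)=0$. There are $C>0$ and $\alpha\in(1,2]$ such that $|W(x)-W(x^\circ)|\le C|\nabla W(x)|^\alpha$ near $x^\circ$.

**Theorem A.2** (center-stable manifold theorem [18, Theorem III.7], with a countable cover). For a complete $C^1$ flow on a second countable manifold, the points that converge to an equilibrium whose linearization has an eigenvalue with positive real part form a set of measure zero.

**Theorem A.3** (Morse inequalities [19,20]). Let a smooth flow map a compact manifold with corners $\mathcal N$, of full dimension, into its interior for positive times. Suppose that the equilibria in $\mathcal N$ are hyperbolic, that every full orbit in $\mathcal N$ converges to an equilibrium in both time directions, and that the nonconstant orbits form no homoclinic or heteroclinic cycle. Then the number of equilibria is at least the sum of the Betti numbers of $\mathcal N$.
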